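\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,times}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand\flr[1]{\lfloor #1 \rfloor}
\newcommand\Pres[2]{\langle #1 \mid #2 \rangle}

\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The exact number of parallel geodesics\\ and stable lengths in random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that at every density $0<d<1/2$, the largest number of pairwise parallel geodesics in a random group $G_\ell(m,d)$ is exactly $k(d)=1+\flr{1/(1-2d)}$. The denominators of its stable lengths are exactly $1,\dots,k(d)$. Its smallest non-integer stable length is $(1/2-d+o(1))\ell$, and its minimal stable length is $1$. This extends to all densities below $1/2$, with optimal bounds, results obtained by Tsai at $d<1/6$.
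\end{abstract}
\tableofcontents

\section{Introduction}

\paragraph{Random groups.} Let $X=\{x_1,\dots,x_m\}$ with $m\geq2$, and let $B_\ell$ be the set of non-empty cyclically reduced words on $X^\pm$ of length at most $\ell$. The \textit{random group} at density $d$ is
\[G_\ell(m,d)=\Pres{X}{R},\]
where $R$ is chosen uniformly among the subsets of $B_\ell$ with $\flr{|B_\ell|^d}$ elements. An event holds \textit{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $\ell\to\infty$. The model is due to Gromov \cite{Gro93}, who showed that the group is a.a.s.\ non-elementary hyperbolic when $d<1/2$ and collapses when $d>1/2$. For $d<1/2$, its hyperbolicity constant $\delta$ is of order $\ell$.

\paragraph{Parallel geodesics.} Following Tsai \cite{Tsa24}, we call two disjoint geodesic segments of the Cayley graph \textit{parallel} when their initial points, and also their terminal points, are at distance at most $10\delta$. Two disjoint bi-infinite geodesics are parallel when they have the same endpoints at infinity.

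In a general hyperbolic group, the number of pairwise parallel geodesics is bounded in terms of the volume of a ball of radius comparable to $\delta$. In a random group this volume is exponential in $\ell$. Gruber and Mackay \cite{GM18} obtained a bound depending only on the density for parallel translates of a geodesic in the triangular model, at densities below $(11-\sqrt{41})/12$. For $G_\ell(m,d)$ with $d<1/6$, Tsai showed that the diagram between two long parallel geodesics has a single layer of faces away from its ends. From this he deduced that at most
\[2+\frac{4d}{1-6d}\]
long geodesics can be pairwise parallel \cite[Theorems 4.6 and 5.1]{Tsa24}. We know of no earlier bound independent of $\ell$ for $d\geq1/6$.

\paragraph{Number of parallel geodesics.} Our main result determines this number at every density. Set
\[k(d)=1+\left\lfloor\frac1{1-2d}\right\rfloor .\]

\begin{thm*}[Theorems \ref{upper} and \ref{exact}]
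Let $0<d<1/2$. There is $C=C(d)$ such that a.a.s.\ the largest number of pairwise parallel geodesics of length at least $C\ell$ in $G_\ell(m,d)$ is exactly $k(d)$. The same holds for bi-infinite geodesics.
\end{thm*}

Thus the number is $2$ for $0<d<1/4$, it is $3$ for $1/4\leq d<1/3$, it is $4$ for $1/3\leq d<3/8$, and so on. The densities at which it jumps are covered by the theorem.

We prove more than the upper bound: among any $k(d)+1$ long geodesics with nearby endpoints, two share a definite proportion of their edges (Theorem \ref{collision}). As in \cite{GM18}, collisions of geodesics give acylindricity.

\begin{cor*}[Corollary \ref{acyl}]
Let $0<d<1/2$. There is $C'=C'(d)$ such that a.a.s., for every $\Delta\geq0$ and all vertices $x,y$ at distance at least $C'(\ell+\Delta)$, at most $C'(\Delta+1)$ elements of $G_\ell(m,d)$ move both $x$ and $y$ by at most $\Delta$.
\end{cor*}

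The order of this bound in $\Delta$ is optimal. The bound in \cite{Tsa24}, for $d<1/6$ and $\Delta$ proportional to $\ell$, is quadratic in $\ell$.

\paragraph{Minimal stable length.} Write $[u]$ for the translation length of an element $u$ and $[u]^\infty$ for its stable length. The \textit{minimal stable length} is the infimum of $[u]^\infty$ over loxodromic elements. Tsai proved that it equals $1$ when $d<1/6$ \cite[Theorem 6.3]{Tsa24}. We remove the restriction on the density and locate the first stable length that is not an integer.

\begin{thm*}[Theorems \ref{gap} and \ref{exact}]
Let $0<d<1/2$ and $\eps>0$. The following hold a.a.s.\ in $G_\ell(m,d)$.
\begin{enumerate}[(i)]
\item If $[u]^\infty\leq(1/2-d-\eps)\ell$, then $[u]^\infty=[u]$. The minimal stable length is $1$.
\item There is an element $u$ with $[u]^\infty\leq(1/2-d+\eps)\ell$ and $[u]^\infty\notin\mathbb Z$.
\item Stable lengths are rational, and the set of their denominators in lowest terms is $\{1,\dots,k(d)\}$.
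\end{enumerate}
\end{thm*}

Rationality holds in every hyperbolic group \cite{Gro87,Del96}; the new information in (iii) is the set of denominators.

\paragraph{Outline of the proofs.} The idea of filling the space between the geodesics and applying a non-planar isoperimetric inequality comes from \cite{GM18} and is also used in \cite{Tsa24}. In both articles, reducible pairs of faces have to be estimated, and this restricts the density. We work instead with a set of faces of the Cayley complex, where there are no such pairs, and slice it by the distance to a base point. Each slice is a graph, and the bound follows by comparing its numbers of vertices and edges (Sections \ref{sec bundles} and \ref{sec number}). The same estimate gives the minimal stable length (Section \ref{sec stable}).

For the lower bound, we find $k(d)-1$ relators that by themselves produce a stable length with denominator $k(d)$ (Section \ref{sec optimal}). A criterion proved in Section \ref{sec periodic} ensures that the other relators do not change this length.

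\section{Preliminary: diagrams and random groups}

Throughout, $m\geq2$ and $0<d<1/2$ are fixed and $\ell$ is large. We write
\[G=G_\ell(m,d),\qquad k=k(d),\qquad \eta=\tfrac12-d,\qquad q=2m-1,\qquad p=\frac{|R|}{|B_\ell|}\asymp q^{(d-1)\ell}.\]
The constants in $\asymp$ and $O(\cdot)$ do not depend on $\ell$.

\paragraph{Diagrams and chains.} The Cayley complex has vertex set $G$, one edge for each element of $G\times X$, and one face for each element of $G\times R$. The group acts freely on the cells of each dimension. We write $|x-y|$ for the distance in the Cayley graph. Edges are counted without orientation, and segments have their endpoints at vertices. All chains have coefficients in $\mathbb Z/2\mathbb Z$ and are identified with their supports.

A \textit{side} of a face $f$ labeled by a relator $r$ is a pair $(f,i)$ with $1\leq i\leq|r|$. It carries the $i$-th letter of $r$ and lies on the $i$-th edge of the boundary loop of $f$. For van Kampen diagrams and annular diagrams we refer to \cite[Chapter V]{LS77}. In a reduced diagram, two distinct faces with the same label never have their $i$-th sides on the same edge. The number of faces of a diagram $D$ is denoted by $|D|$.

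\begin{thm}[\cite{Gro93,Oll07}; see {\cite[Theorem 2.5]{Tsa24}} for this model]\label{iso}
A.a.s.\ every reduced van Kampen diagram $D$ of $G$ satisfies $|\partial D|\geq\eta\ell|D|$, the group $G$ is torsion free, and its geodesic triangles are $\delta$-slim with $\delta=\delta_0\ell$. Here $\delta_0$ is a positive integer depending only on $d$.
\end{thm}

Geometric arguments below always take place on this event. In particular, a loop of length $L$ in the Cayley graph bounds a $2$-chain with at most $L/(\eta\ell)$ faces, and a simple loop has length at least $\eta\ell$. Every non-trivial element is loxodromic.

\paragraph{Hyperbolic geometry.} We use two standard facts. The first holds because quadrilaterals are $2\delta$-slim, and the second is \cite[Theorem III.H.1.13]{BH99}.
\begin{enumerate}
\item[(H1)] If the endpoints of a geodesic $\gamma$ are within $\Delta$ of a geodesic $\gamma'$, then each point of $\gamma$ at distance more than $\Delta+2\delta$ from both endpoints is within $2\delta$ of $\gamma'$. Consequently, two bi-infinite geodesics with the same endpoints lie in the $2\delta$-neighborhoods of each other.
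\item[(H2)] A path whose subpaths of length at most $10\delta$ are geodesic is a quasi-geodesic. Each of its segments lies within $2\delta$ of any geodesic with the same endpoints.
\end{enumerate}
For $u\in G$, put $[u]=\min_{x\in G}|ux-x|$ and $[u]^\infty=\lim_n|u^nx-x|/n$. Both are conjugacy invariants, $[u]^\infty\leq[u]$, and $[u^n]^\infty=|n|[u]^\infty$. By subadditivity, a word $w$ of length $|w|$ satisfies $[w]^\infty=|w|$ if and only if all its powers are geodesic words.

\paragraph{Gluing patterns.} We need an isoperimetric inequality with prescribed labels and an explicit probability of failure. Its proof is Ollivier's counting argument \cite[Section V]{Oll05}. Versions for non-planar complexes appear in \cite{Odr21,MP15,GM18,Tsa22}, and the first two of these allow prescribed labels.

\begin{defi}
Let $\mathcal W$ be a set of words. A \textup{pattern} of complexity $K$ over a set of relators, marked by $\mathcal W$, consists of:
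\begin{itemize}
\item a non-empty set $F$ of at most $K$ abstract faces, each labeled by one of the relators;
\item at most $K$ \textup{gluings}, each a pair of directed subpaths of boundary cycles of these faces having the same label;
\item at most $K$ \textup{marks}, each a directed subpath of a boundary cycle with label in $\mathcal W$.
\end{itemize}
A gluing identifies the successive sides of its two paths. The classes of the resulting equivalence relation are the \textup{edges} of the pattern. An edge is \textup{free} if none of its sides belongs to a mark. The pattern is \textup{reduced} if no edge contains sides $(f,i)$ and $(f',i)$ of two distinct faces with the same label.
\end{defi}

\begin{lem}\label{count}
Fix $K\geq1$ and $\beta>0$, and let $\ell$ be large. Let $S\subset B_\ell$ be a fixed set of at most $k$ words, and $\mathcal W$ a fixed set of at most $\ell^3$ words. Conditionally on $S\subset R$, the probability that there is a reduced pattern of complexity $K$ over $R\setminus S$, marked by $\mathcal W$, with at most $\beta\ell|F|$ free edges is at most
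\[\ell^{9K}q^{(\beta+d-1)\ell}.\]
\end{lem}

\begin{proof}
Number the distinct relators of a pattern $r_1,\dots,r_s$ so that their numbers of faces satisfy $m_1\geq\dots\geq m_s$. The \textit{type} of the pattern records the index attached to each face, the lengths $|r_j|$, the locations of the gluings and marks, and the labels of the marks. There are $O(\ell^K\cdot\ell^{3K}\cdot\ell^{4K})$ types. Fix a reduced type with at most $\beta\ell|F|$ free edges.

The \textit{position} of a side $(f,i)$ is $(j,i)$, where $r_j$ is the label of $f$. Order positions lexicographically. Call a position \textit{forced} if some side in this position belongs to an edge that is not free, or to an edge containing a side of smaller position. The letter at a forced position is determined by the type and the letters at smaller positions.

Let $a_j$ be the number of unforced positions of $r_j$. Since the type is reduced, a side in an unforced position is the only side of smallest position in a free edge. Hence $\sum_jm_ja_j\leq\beta\ell\sum_jm_j$. With $m_{s+1}=0$, this reads
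\[\sum_{t=1}^s(m_t-m_{t+1})(a_1+\dots+a_t-t\beta\ell)\leq0.\]
So $a_1+\dots+a_t\leq t\beta\ell$ for some $t\geq1$ depending only on the type.

There are at most $q$ choices for an unforced letter, or $2m\leq2q$ if it is the first letter of a relator. This leaves at most $(2q^{\beta\ell})^t$ possibilities for $(r_1,\dots,r_t)$. Given $S\subset R$, any $t$ distinct words outside $S$ all belong to $R$ with probability at most $p^t$. The type therefore occurs with probability at most $\min\{1,(2q^{\beta\ell}p)^t\}\leq2q^{\beta\ell}p$. Summing over types proves the lemma.
\end{proof}

For a set $F$ of faces of the Cayley complex, let $E(F)$ be the set of edges lying on their boundaries.

\begin{cor}\label{subcomplex}
For any $K\geq1$ and $0<\eps<\eta$, a.a.s.\ every set $F$ of at most $K$ faces of the Cayley complex satisfies $|E(F)|\geq(1-d-\eps)\ell|F|$.
\end{cor}

\begin{proof}
Cut the boundary loop of each face into at most $N=\lceil4/\eta\rceil$ paths of length less than $\eta\ell/2$. The union of two such paths has fewer than $\eta\ell$ edges, so it is a forest. Thus these reduced paths are simple, and any two of them intersect in a connected set. Taking the intersections as gluings, we get a pattern of complexity $(KN)^2$, without marks, whose edges are the elements of $E(F)$. It is reduced because $G$ acts freely on edges. Apply Lemma \ref{count} with $S=\mathcal W=\emptyset$ and $\beta=1-d-\eps$.
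\end{proof}

\section{Faces between geodesics (Bundles)}\label{sec bundles}

\begin{defi}
Let $n\geq1$ and $\Delta\geq0$ be integers. An \textup{$(n,\Delta)$-bundle} consists of geodesic segments $\gamma_0,\dots,\gamma_n$ and $2$-chains $c_1,\dots,c_n$ of the Cayley complex such that
\[\partial c_i=\gamma_{i-1}+\gamma_i+\alpha_i+\alpha_i',\]
where $\alpha_i$ and $\alpha_i'$ are paths of length at most $\Delta$ joining respectively the initial points and the terminal points of $\gamma_{i-1}$ and $\gamma_i$. Its \textup{length} is $L=|\gamma_0|$, and its \textup{set of faces} is $F=c_1\cup\dots\cup c_n$.
\end{defi}

The geodesics of a bundle may intersect, and its chains may overlap. Let $h$ be the distance to the initial point of $\gamma_0$. An edge is \textit{at level $t$} if $h$ takes the values $t$ and $t+1$ at its endpoints. An edge whose endpoints have the same value is at no level. Put $b_n=2(n+1)^3$.

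\begin{lem}\label{levels}
For every $(n,\Delta)$-bundle there is a set $T\subset\{0,\dots,L-1\}$ with $|T|\geq L-b_n\Delta$ such that each $\gamma_i$ has exactly one edge $e_i(t)$ at each level $t\in T$. If $\nu_t$ is the number of distinct edges among $e_0(t),\dots,e_n(t)$, then
\begin{equation}\label{many faces}
\sum_{t\in T}(\nu_t-1)\leq\tfrac12\ell|F|.
\end{equation}
Moreover,
\begin{equation}\label{few edges}
|E(F)|\leq\tfrac12\ell|F|+L+b_n\Delta .
\end{equation}
\end{lem}

\begin{proof}
We have $h\leq n\Delta$ on the paths $\alpha_i$, and $h\geq L-n\Delta$ on the paths $\alpha_i'$. Each $\gamma_i$ has length at most $L+2n\Delta$, and $h$ increases by at least $L-2n\Delta$ between its endpoints. So $h$ decreases along at most $2n\Delta$ edges of $\gamma_i$. It decreases along no edge of $\gamma_0$.

Let $T$ be the set of integers $t$ with $n\Delta\leq t<L-n\Delta$ such that no $\gamma_i$ crosses level $t$ downwards. Then $|T|\geq L-2n(n+1)\Delta$. At a level $t\in T$, each $\gamma_i$ has exactly one edge, and the paths $\alpha_i,\alpha_i'$ have none. Call an edge \textit{exceptional} if it lies on some $\gamma_i$, $\alpha_i$ or $\alpha_i'$ and is not at a level in $T$. The number of exceptional edges is at most
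\[(n+1)(L+2n\Delta-|T|)+2n\Delta\leq b_n\Delta.\]

Let $\deg e$ be the number of sides of faces of $F$ lying on an edge $e$. If $\deg e=1$, then $e$ belongs to some $\partial c_i$. Hence $e$ is either exceptional or one of the edges $e_i(t)$.

Fix $t\in T$. The boundary of a face is a loop, so it has an even number of sides at level $t$. In each face of $F$, group these sides into pairs arbitrarily. Define a graph $\Lambda_t$, with loops and multiple edges allowed, whose edges we call \textit{links}. Its vertices are the edges of $E(F)$ at level $t$, together with $e_0(t),\dots,e_n(t)$. Each pair of sides gives a link between the edges on which these sides lie. The valence of a vertex $e$ of $\Lambda_t$ is then $\deg e$. Let $s_t$ be the number of links.

The links coming from the faces of $c_i$ form a $1$-chain of $\Lambda_t$ with boundary $e_{i-1}(t)+e_i(t)$. Therefore $e_0(t),\dots,e_n(t)$ lie in one component of $\Lambda_t$, and $s_t\geq\nu_t-1$. Since $\sum_t2s_t\leq\ell|F|$, this proves \eqref{many faces}.

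In that component, the number of vertices exceeds the number of links by at most one. In any other component, all valences are at least $2$, so there are no more vertices than links. Thus $E(F)$ has at most
\[s_t+1=1+\frac12\sum_{e\text{ at level }t}\deg e\]
edges at level $t$. An edge of $E(F)$ that is not at a level in $T$ is exceptional or satisfies $1\leq\frac12\deg e$. Adding up, we obtain
\[|E(F)|\leq\frac12\sum_e\deg e+|T|+b_n\Delta,\]
which gives \eqref{few edges}.
\end{proof}

Comparing \eqref{few edges} with Corollary \ref{subcomplex} yields the estimate on which our upper bounds rest.

\begin{prop}\label{area}
For any $K\geq1$ and $0<\eps<\eta$, a.a.s.\ every $(n,\Delta)$-bundle with at most $K$ faces satisfies
\[(\eta-\eps)\ell|F|\leq L+b_n\Delta.\]
\end{prop}

\begin{rem}
The term $L$ does not depend on the number of geodesics. One layer of faces between two disjoint geodesics uses at least about $2L/\ell$ faces, so a long bundle has room for at most about $1/(2\eta)=1/(1-2d)$ layers in total. This takes the place of the one-layer structure used in \cite{Tsa24}.
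\end{rem}

\section{Number of parallel geodesics}\label{sec number}

\begin{thm}\label{collision}
There is $C_0=C_0(d)\geq1$ such that the following holds a.a.s. Let $\Delta\geq0$, and let $\gamma_0,\dots,\gamma_k$ be geodesic segments whose initial and terminal points are respectively within $\Delta$ of those of $\gamma_0$. If $|\gamma_0|\geq C_0(\ell+\Delta)$, then two of these $k+1$ segments have at least $|\gamma_0|/C_0$ edges in common.
\end{thm}

\begin{proof}
Since $k>1/(2\eta)$, we can fix $0<\eps<\eta$ such that
\[\theta:=\frac1{2k(\eta-\eps)}<1.\]
Choose an integer $M$ with $(1-\theta)M\geq1+8b_k\delta_0$. A \textit{window} is a subsegment of $\gamma_0$ of length $M\ell$ at distance more than $\Delta+2\delta$ from the endpoints of $\gamma_0$.

Let $\gamma_0'$ be a window. By (H1), each $\gamma_i$ has a subsegment $\gamma_i'$ whose endpoints are within $2\delta$ of those of $\gamma_0'$. Join the endpoints of consecutive segments by geodesics, and fill the resulting loops using Theorem \ref{iso}. This gives a $(k,4\delta)$-bundle of length $M\ell$ with at most $k(2M+16\delta_0)/\eta$ faces. That number depends only on $d$, so Proposition \ref{area} applies a.a.s.\ to all such bundles.

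By \eqref{many faces}, the number of levels $t\in T$ with $\nu_t=k+1$ is at most
\[\frac{\ell|F|}{2k}\leq\theta(M\ell+4b_k\delta).\]
The number of other levels in $T$ is at least
\[M\ell-4b_k\delta-\theta(M\ell+4b_k\delta)\geq\ell.\]
Each of them contains an edge lying on two of the $\gamma_i$. So there are at least $\ell$ such edges in the ball of radius $M\ell$ about the initial point of the window.

If $C_0$ is large enough, there are at least $|\gamma_0|/(6M\ell)$ windows whose initial points are at mutual distances at least $3M\ell$. The corresponding balls are disjoint. Hence at least $|\gamma_0|/(6M)$ edges lie on two of the $\gamma_i$, and it suffices to require also that $C_0\geq6M\binom{k+1}2$.
\end{proof}

\begin{thm}\label{upper}
There is $C=C(d)$ such that a.a.s.\ every family of pairwise parallel geodesics of $G$, either of lengths at least $C\ell$ or bi-infinite, has at most $k(d)$ members.
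\end{thm}

\begin{proof}
For segments, apply Theorem \ref{collision} with $\Delta=10\delta$ and put $C=C_0(1+10\delta_0)$. By (H1), pairwise parallel bi-infinite geodesics contain arbitrarily long pairwise parallel segments.
\end{proof}

The next proof follows the derivation of acylindricity in \cite{GM18}. The bound is better because colliding geodesics share many edges.

\begin{cor}\label{acyl}
A.a.s., for every $\Delta\geq0$ and all $x,y\in G$ with $|x-y|\geq C_0(\ell+2\Delta)$, the set
\[A=\{g\in G : |gx-x|\leq\Delta,\ |gy-y|\leq\Delta\}\]
has at most $2kC_0(4\Delta+1)$ elements.
\end{cor}

\begin{proof}
Let $\gamma:[0,L]\to G$ be a geodesic from $x$ to $y$. Call $g,g'\in A$ \textit{neighbors} if $g\gamma$ and $g'\gamma$ share at least $L/C_0$ edges. By Theorem \ref{collision}, a maximal subset of $A$ in which no two distinct elements are neighbors has at most $k$ elements. Every element of $A$ is a neighbor of one of them.

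Fix $g\in A$. For each neighbor $g'$ there are at least $L/C_0$ pairs of integers $(s,s')$ with $g\gamma(s)=g'\gamma(s')$. Such a pair determines $g'$, and it satisfies $|s-s'|\leq|gx-g'x|\leq2\Delta$. There are at most $(L+1)(4\Delta+1)$ possible pairs, so $g$ has at most $2C_0(4\Delta+1)$ neighbors.
\end{proof}

For $x=1$ and $y=x_1^N$, the set $A$ contains all $x_1^i$ with $|i|\leq\Delta$. So the linear growth in $\Delta$ cannot be improved.

\section{Minimal stable length at density \texorpdfstring{$d<1/2$}{d<1/2}}\label{sec stable}

Stable lengths are related to parallel geodesics by an argument of Delzant \cite[Proposition 3.1]{Del96}, which we recall.

\begin{lem}\label{axis}
A.a.s., for every $u\neq1$ there are a bi-infinite geodesic $\sigma$ from $u^{-\infty}$ to $u^{+\infty}$ and an integer $1\leq j\leq k$ such that $u^j\sigma=\sigma$ and $\sigma,u\sigma,\dots,u^{j-1}\sigma$ are pairwise parallel. The element $u^j$ translates $\sigma$ by $j[u]^\infty$, which is therefore an integer.
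\end{lem}

\begin{proof}
Order $X^\pm$. Call a directed geodesic \textit{special} if each of its segments has the lexicographically least label among geodesics with the same endpoints. The set $\Sigma$ of special geodesics from $u^{-\infty}$ to $u^{+\infty}$ is $u$-invariant. It contains a limit $\sigma$ of special segments from $u^{-n}$ to $u^n$.

By (H1), every element of $\Sigma$ passes through the balls of radius $2\delta$ about $\sigma(-n)$ and $\sigma(n)$, for all $n$. A special segment is determined by its endpoints, so $|\Sigma|$ is at most the square of the cardinality of such a ball. Hence some power $u^N$, with $N\geq1$, preserves every element of $\Sigma$. Two elements of $\Sigma$ with a common vertex $x$ share all the vertices $u^{Nn}x$, so they coincide. Take for $j$ the size of the orbit of $\sigma$ under $u$. Theorem \ref{upper} gives $j\leq k$.
\end{proof}

\begin{thm}\label{gap}
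Let $0<\eps<\eta$. A.a.s.\ every $u\neq1$ with $[u]^\infty\leq(\eta-\eps)\ell$ preserves a bi-infinite geodesic and satisfies $[u]^\infty=[u]$. In particular, the minimal stable length of $G$ is a.a.s.\ equal to $1$.
\end{thm}

\begin{proof}
Put $\tau=[u]^\infty$, take $\sigma$ and $j$ from Lemma \ref{axis}, and let $g=u^j$. If $j=1$, then $u$ translates $\sigma$ by $\tau$, so $[u]=\tau$. We assume $j\geq2$ and construct a bundle with too many faces.

Fix a vertex $x$ of $\sigma$. We first bound $|ux-x|$. The function $\phi(y)=\lim_{s\to+\infty}(s-|y-\sigma(s)|)$ is $1$-Lipschitz and satisfies $\phi(gy)=\phi(y)+j\tau$. So its average
\[H(y)=\frac1j\sum_{i=0}^{j-1}\phi(u^iy)\]
is $1$-Lipschitz and satisfies $H(uy)=H(y)+\tau$. Since $g$ translates $\sigma$ by $j\tau$, the function $H$ increases at unit speed along $\sigma$. By (H1) there is $y\in\sigma$ within $2\delta$ of $ux$. Then $|y-x|=|H(y)-H(x)|\leq\tau+2\delta$, and so
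\[|ux-x|\leq\Delta:=\ell+4\delta.\]

Let $\alpha$ be a geodesic from $x$ to $ux$, and let $\pi$ be the segment of $\sigma$ from $x$ to $gx$. By Theorem \ref{iso} there is a chain $c$ with at most $(2k+2+8\delta_0)/\eta$ faces such that
\[\partial c=\pi+u\pi+\alpha+g\alpha.\]
Fix an integer $M>2b_k(1+4\delta_0)/\eps$. Let $\gamma_0$ be the segment of $\sigma$ from $x$ to $g^Mx$, and put $c'=c+gc+\dots+g^{M-1}c$. Then $\partial c'=\gamma_0+u\gamma_0+\alpha+g^M\alpha$. The geodesics $\gamma_i=u^i\gamma_0$ for $0\leq i\leq j$ and the chains $c_i=u^{i-1}c'$ for $1\leq i\leq j$ form a $(j,\Delta)$-bundle of length $jM\tau$. Its number of faces is bounded in terms of $d$ and $\eps$.

We claim that $|F|\geq jM$. In the quotient of the Cayley complex by $\langle g\rangle$, the paths $\alpha$ and $g\alpha$ have the same image, while $\pi$ and $u\pi$ become disjoint simple loops. So the image of $\partial c$ is non-zero, and hence so is the image of $c$. In other words, $c$ contains an odd number of faces of some orbit $\langle g\rangle f$. For every integer $a$ we then have
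\[\big|c'\cap\langle g^M\rangle g^af\big|\equiv\sum_{t=0}^{M-1}\big|c\cap\langle g^M\rangle g^{a-t}f\big|=\big|c\cap\langle g\rangle f\big|\equiv1\pmod2 .\]
It follows that $F$ meets each of the $jM$ distinct orbits $\langle g^M\rangle u^if$ with $0\leq i<jM$. This proves the claim.

Proposition \ref{area}, applied with $\eps/2$, gives $(\eta-\eps/2)\ell jM\leq jM\tau+b_j\Delta$. By the choice of $M$, this implies $\tau>(\eta-\eps)\ell$, a contradiction.

Thus every non-trivial element has stable length at least $1$. The generator $x_1$ is non-trivial, since the Cayley graph has no short simple loop, and $[x_1]^\infty\leq1$.
\end{proof}

\section{Periodic geodesics in random groups}\label{sec periodic}

To construct parallel geodesics, we must be able to prove that a given path is geodesic in $G$. This section reduces that question to a group defined by a few of the relators. For $S\subset B_\ell$, write $G_S=\Pres{X}{S}$. Set
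\[K_0=\lceil(2k^2+20\delta_0)/\eta\rceil,\qquad K_1=3K_0+6.\]

\begin{defi}
Let $w$ be a non-empty cyclically reduced word of length at most $k\ell$, and let $S\subset B_\ell$ have at most $k$ elements. Let $\mathcal W(w,S)$ be the set of words of length at most $\ell$ occurring in a positive or negative power of $w$ or of an element of $S$. The pair $(w,S)$ is \textup{obstructed} if there is a reduced pattern of complexity $K_1$ over $R\setminus S$, marked by $\mathcal W(w,S)$, with at most $\ell|F|/2$ free edges.
\end{defi}

Since $|\mathcal W(w,S)|=O(\ell^2)$, Lemma \ref{count} gives, for every fixed pair,
\begin{equation}\label{obstructed}
\mathbf{Pr}\big((w,S)\text{ is obstructed}\ \big|\ S\subset R\big)\leq\ell^{9K_1}q^{-\eta\ell}.
\end{equation}

\begin{prop}\label{transfer}
A.a.s.\ the following holds for every unobstructed pair $(w,S)$ with $S\subset R$. If all powers of $w$ are geodesic words in $G_S$, then they are geodesic words in $G$.
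\end{prop}

\begin{proof}
We work on the event where Theorem \ref{iso} and Lemma \ref{axis} hold. Consider a reduced diagram $D$ of $G$, with at most $K_0$ faces, of one of two kinds.
\begin{enumerate}[(a)]
\item A van Kampen diagram with boundary $\gamma\zeta^{-1}$, where $\gamma$ is labeled by a subword of a power of $w$, and $\zeta$ by a geodesic word of $G$.
\item An annular diagram with boundary loops $\gamma$ and $\zeta$, where $\gamma$ is labeled by a power of $w$, and $\zeta$ by a non-empty word $v$ with $[v]^\infty=|v|$ in $G$.
\end{enumerate}

\textbf{Step 1: all faces of $D$ have their labels in $S$.} Suppose that the set $F$ of faces with labels in $R\setminus S$ is non-empty. Divide the edges of $D$ adjacent to $F$ into three classes. Let $I$ count those with a face of $F$ on both sides. Let $P$ count those with a face of $F$ on one side and $\zeta$ on the other. Let $Q$ count the rest, which have $\gamma$ or a face labeled in $S$ on the other side. Then
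\[2I+P+Q\leq\ell|F|.\]

The $1$-chain $z=\zeta+\sum_{f\in F}\partial f$ of $D$ has at most $|\zeta|-P+Q$ edges. We claim that it has at least $|\zeta|$ edges. In case (a), $z$ has the same boundary as $\zeta$, so it contains a path joining the endpoints of $\zeta$, and the label of $\zeta$ is geodesic. In case (b), $z$ is a cycle representing the non-zero class of $H_1(D;\mathbb Z/2\mathbb Z)$. So it contains a simple loop freely homotopic to an odd power of $\zeta$. The label of this loop is conjugate in $G$ to an odd power of $v$, so its length is at least $[v]^\infty=|\zeta|$. This proves the claim. Hence $P\leq Q$, and
\[I+P\leq\tfrac12\ell|F|.\]

The $1$-skeleton of $D$ is a connected graph of rank at most $K_0+1$. The labels of the faces and of the boundary paths are reduced, cyclically so for the faces and in case (b). So only the endpoints of $\gamma$ in case (a) can have valence one. Cut the graph at the endpoints of $\gamma$ and $\zeta$ and at all vertices of valence at least three. By Euler's formula, this gives at most $K_1$ arcs. An arc with faces of $F$ on both sides defines a gluing. An arc whose edges are counted by $Q$ defines a mark with label in $\mathcal W(w,S)$. We obtain a reduced pattern with set of faces $F$ and exactly $I+P$ free edges. So $(w,S)$ is obstructed, contrary to the hypothesis.

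\textbf{Step 2: short subwords.} Let $w'$ be a subword of a power of $w$ with $|w'|\leq10\delta$, and let $v'$ be a geodesic word equal to it in $G$. A reduced diagram for $w'v'^{-1}$ has at most $K_0$ faces and is of kind (a). By Step 1, $w'=v'$ in $G_S$. Thus $|v'|\geq|w'|$, and $w'$ is geodesic in $G$.

\textbf{Step 3: all powers.} By Step 2 and (H2), $w$ is loxodromic in $G$, and the vertex $1$ is within $2\delta$ of a geodesic from $w^{-N}$ to $w^N$ for every $N$. Apply Lemma \ref{axis} to $w$ to obtain $\sigma$ and $j\leq k$. The points $w^{\pm N}$ stay at bounded distance from $\sigma$. Taking $N$ large and using (H1), we find a vertex $x\in\sigma$ with $|x-1|\leq4\delta$.

Let $v$ be the label of $\sigma$ between $x$ and $w^jx$. Then $v=x^{-1}w^jx$ in $G$, and
\[|v|=[v]^\infty=j[w]^\infty\leq k^2\ell.\]
The relation $w^jxv^{-1}x^{-1}=1$ has length at most $2k^2\ell+8\delta$, so it has a van Kampen diagram with at most $K_0$ faces. The words $w^j$ and $v$ are cyclically reduced and non-trivial in $G$. The standard construction of conjugacy diagrams \cite[Lemma V.5.2 and its proof]{LS77} therefore gives a reduced annular diagram for them with at most $K_0$ faces. It is of kind (b). By Step 1, $v$ and $w^j$ are conjugate in $G_S$, where $w^j$ has stable length $j|w|$. Thus $|v|\geq j|w|$, and $[w]^\infty=|w|$ in $G$.
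\end{proof}

With $S=\emptyset$, this complements Theorem \ref{gap}.

\begin{cor}
For any $\eps>0$, a.a.s.\ every cyclically reduced word $w$ with $|w|\leq(\eta-\eps)\ell$ satisfies $[w]^\infty=|w|$ in $G$.
\end{cor}

\begin{proof}
There are $O(q^{(\eta-\eps)\ell})$ such words. By \eqref{obstructed}, a.a.s.\ none of the pairs $(w,\emptyset)$ is obstructed. The powers of $w$ are geodesic in the free group $G_\emptyset$, so Proposition \ref{transfer} applies.
\end{proof}

\section{Optimality of the bounds}\label{sec optimal}

We use one construction with two choices of parameters:
\begin{enumerate}
\item[(A)] $2\leq j\leq k$ and $\rho=1$;
\item[(B)] $j=2$ and $\rho=\lceil(d-\eps)\ell\rceil$, for a fixed $0<\eps<d$.
\end{enumerate}
In both cases, put $n=\flr{(\ell-1-j\rho)/2}$.

\begin{prop}\label{examples}
In each of the cases \textup{(A)} and \textup{(B)}, a.a.s.\ $G$ has an element of stable length $n+1/j$.
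\end{prop}

In case (B) the relator below has the shape used in \cite[Remark 6.4]{Tsa24} to bound a stable length from above when $d<1/4$.

\paragraph{A periodic graph.} A \textit{labeling} is a choice of reduced words $s_1,\dots,s_{j-1}$ and $w_1,\dots,w_j$ as follows. Each $s_i$ has length $\rho$, and begins and ends with $x_1$. Each $w_i$ begins and ends with $x_2$. We require $|w_i|=n$ for $i<j$, and $|w_j|=n+1$.

A labeling defines a graph $\Theta$ with distinguished vertices $v_{t,i}$, where $t\in\mathbb Z$ and $1\leq i\leq j$ (Figure \ref{fig}). For $i<j$, join $v_{t,i}$ to $v_{t,i+1}$ by a path labeled $s_i$, called a \textit{rung}. For every $i$, join $v_{t,i}$ to $v_{t+1,i+1}$ by a path labeled $w_i$, called a \textit{strand}; here the index $j+1$ is read as $1$. The conditions on first and last letters ensure that distinct edges leaving a vertex have distinct labels. Let $\Gamma$ be the finite quotient of $\Theta$ by the shift $t\mapsto t+1$.

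\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=2.8,yscale=0.9]
\foreach \t in {0,...,3}{
  \draw[very thick] (\t,1)--(\t,3);
  \foreach \i in {1,2,3}{\node at (\t,\i) {$\bullet$};}}
\foreach \t in {0,1,2}{
  \draw (\t,1)--(\t+1,2);
  \draw (\t,2)--(\t+1,3);
  \draw[dashed] (\t,3)--(\t+1,1);}
\node[left] at (0,1.5) {\scriptsize $s_1$};
\node[left] at (0,2.5) {\scriptsize $s_2$};
\node at (0.35,1.1) {\scriptsize $w_1$};
\node at (0.72,2.97) {\scriptsize $w_2$};
\node at (0.2,2.95) {\scriptsize $w_3$};
\end{tikzpicture}
\caption{The graph $\Theta$ for $j=3$. Crossings of strands are not vertices.}
\label{fig}
\end{figure}

The words
\begin{align*}
r_i&=w_is_{i+1}w_{i+1}^{-1}s_i^{-1}\qquad(1\leq i\leq j-2),\\
r_{j-1}&=w_{j-1}(s_1\cdots s_{j-1})^{-1}w_j^{-1}s_{j-1}^{-1}
\end{align*}
label simple loops of $\Theta$, based at $v_{t,i}$ and $v_{t,j-1}$ respectively. They belong to $B_\ell$ and have length $\ell-O(1)$. Put
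\[w=w_1\cdots w_j,\qquad u=w_1s_1^{-1}.\]
Call the labeling \textit{generic} if no two distinct reduced paths of length $\lambda=\lceil\sqrt\ell\,\rceil$ in $\Gamma$ have the same label.

\begin{lem}\label{generic}
The proportion of generic labelings tends to $1$.
\end{lem}

\begin{proof}
Two distinct reduced paths with the same label traverse different edges at each time, since labels are distinct at every vertex. A reduced path of length $\lambda$ cannot cross a whole strand, so it visits distinguished vertices at most $j$ times. Hence a non-generic labeling has two equally labeled paths of length $\lambda'=\flr{\lambda/(2j+1)}$, each inside a single strand or rung, that traverse different edges at each time. There are $O(\ell^2)$ possible locations for this pair.

Fix a location. It imposes $\lambda'$ equations between letters on different edges, and each edge occurs in at most two of them. If the letters are revealed one at a time, at least $\lambda'/2$ of them are thus determined by earlier ones. For independent uniform reduced words, this has probability at most $q^{-\lambda'/2}$. Prescribing the first and last letters conditions on an event of probability bounded below. So the proportion of non-generic labelings is $O(\ell^2q^{-\lambda'/2})$.
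\end{proof}

We next use graphical small cancellation. Consider a connected graph labeled by $X$ in which reduced paths have reduced labels. A \textit{piece} is a path whose label can be read along two paths that do not differ by a label-preserving automorphism. The graph satisfies $Gr'(1/6)$ if every piece contained in a simple loop has less than one sixth of the length of that loop. Such a graph embeds isometrically, preserving labels, in the Cayley graph of the group generated by $X$ whose relators are the labels of its simple loops. This is \cite[Lemma 2.15]{GS18}, which extends a theorem of Ollivier \cite{Oll06}; the graph may be infinite.

\begin{lem}\label{model}
Take a generic labeling, and let $S$ consist of one cyclic shift of each $r_i$. Then $|S|=j-1$, we have $u^j=w$ in $G_S$, and all powers of $w$ are geodesic words in $G_S$.
\end{lem}

\begin{proof}
The chosen words label distinct paths of $\Gamma$, so they are distinct by genericity.

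Collapsing each connected union of rungs to a point turns $\Theta$ into a chain of vertices, with $j$ strands between consecutive ones. The loop labeled $r_i$ runs along the $i$-th strand and returns along the $(i+1)$-th. So attaching discs along all the loops labeled $r_1,\dots,r_{j-1}$ makes $\Theta$ simply connected, and the group defined by $\Theta$ is $G_S$. Both $u^j$ and $w$ label paths from $v_{0,1}$ to $v_{j,1}$, so they are equal in $G_S$.

Two reduced paths of $\Theta$ of length at least $\lambda$ with the same label have the same projection to $\Gamma$, so they differ by a shift. Thus reduced pieces have length less than $\lambda$. Simple loops have length at least $2n$, so $\Theta$ satisfies $Gr'(1/6)$.

It remains to check that the paths labeled by powers of $w$ starting at $v_{0,1}$ are geodesic in $\Theta$. Define
\[H(v_{t,i})=t\left(n+\frac1j\right)-\frac ij,\]
and extend $H$ linearly along rungs and strands. Along a rung, $H$ changes by $1/j\leq\rho$. Along each strand, it increases by exactly the length of the strand. Thus $H$ is $1$-Lipschitz, and any path that follows strands forwards is geodesic.
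\end{proof}

\paragraph{Finding the relators.} Let $\Omega$ be the set of choices of a generic labeling together with a starting position in each cyclic word $r_i$. Each $\omega\in\Omega$ determines a pair $(w(\omega),S(\omega))$ as in Lemma \ref{model}. General existence results for $2$-complexes away from their critical density are given in \cite{Tsa22}. We count directly, because we need an unobstructed occurrence and must also treat the critical densities. At those densities, the choice of starting positions is what makes the expected number of occurrences tend to infinity.

\begin{lem}\label{second moment}
A.a.s.\ there is $\omega\in\Omega$ such that $S(\omega)\subset R$ and $(w(\omega),S(\omega))$ is not obstructed.
\end{lem}

\begin{proof}
Let $Z$ count the $\omega$ with $S(\omega)\subset R$, and put $\mu=|\Omega|p^{j-1}$. Since $|R|\to\infty$, we have $\mathbf E Z=(1+o(1))\mu$. By Lemma \ref{generic}, $|\Omega|\asymp\ell^{j-1}q^{jn+(j-1)\rho}$. Hence
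\[\mu\asymp\ell^{j-1}q^{(1/2-(j-1)\eta)\ell}\ \text{ in case (A)},\qquad\mu\asymp\ell q^{\eps\ell}\ \text{ in case (B)}.\]
In case (A), the number $1/2-(j-1)\eta$ is non-negative because $j\leq k$, and it equals $d>0$ when $j=2$. So in all cases
\begin{equation}\label{mean}
\mu/\ell\longrightarrow\infty.
\end{equation}

Fix $\omega$, and let $N_t$ count the $\omega'\in\Omega$ with $|S(\omega)\cap S(\omega')|=t$. We use primes for the words of $\omega'$. There are $O(1)$ ways to specify which relators of $\omega'$ are equal to which elements of $S(\omega)$, and we fix one of them.

Suppose first that $1\leq t<j-1$, which happens only in case (A). Once the starting positions are chosen, the $t$ common relators determine at least $t+1$ of the words $w_i'$. Therefore
\[N_tp^{j-1-t}=O\big(\ell^{j-1}(q^{\ell/2}p)^{j-1-t}\big)=O(\ell^{j-1}q^{-\eta\ell})=o(1).\]

Suppose next that $t=j-1$. There are at most $\ell$ starting positions for $r_1'$. In case (B), this position determines $\omega'$. In case (A), it determines $w_1'$ and $w_2'$. By genericity, $w_i'$ occurs only once in the cyclic word $r_i'$. So for $2\leq i\leq j-1$, the word $w_i'$ determines the starting position of $r_i'$, and then $w_{i+1}'$. Again $\omega'$ is determined, and $N_{j-1}=O(\ell)$.

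These estimates are uniform in $\omega$. With \eqref{mean}, they give
\[\mathbf E Z^2\leq\sum_{\omega,\omega'}p^{|S(\omega)\cup S(\omega')|}\leq\mu^2+O(\ell\mu)=(1+o(1))\mu^2.\]
By Chebyshev's inequality, a.a.s.\ $Z\geq\mu/2$.

Let $Z'$ count the $\omega$ with $S(\omega)\subset R$ whose pair is obstructed. By \eqref{obstructed}, $\mathbf E Z'\leq\mu\ell^{9K_1}q^{-\eta\ell}=o(\mu)$. By Markov's inequality, a.a.s.\ $Z'<\mu/2\leq Z$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{examples}}]
Take $\omega$ as in Lemma \ref{second moment}. By Lemma \ref{model} and Proposition \ref{transfer}, $[w]^\infty=|w|=jn+1$ in $G$. Since $u^j=w$ in $G$, we get $[u]^\infty=n+1/j$.
\end{proof}

\begin{thm}\label{exact}
Let $0<d<1/2$ and $\eps>0$. The following hold a.a.s.\ in $G_\ell(m,d)$.
\begin{enumerate}[(i)]
\item The denominators of the stable lengths are exactly $1,\dots,k(d)$.
\item There are $k(d)$ pairwise parallel bi-infinite geodesics, permuted cyclically by an element of the group. They contain arbitrarily long pairwise parallel segments.
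\item Some element has a non-integer stable length that is at most $(1/2-d+\eps)\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{axis}, every denominator is at most $k$. The denominator $1$ occurs by Theorem \ref{gap}, and the denominators $2,\dots,k$ occur by case (A) of Proposition \ref{examples}. This proves (i).

Apply Lemma \ref{axis} to an element whose stable length has denominator $k$. The integer $j\leq k$ given by that lemma is a multiple of $k$, so $j=k$. Together with (H1), this proves (ii).

For (iii), we may assume $\eps<d$. Case (B) of Proposition \ref{examples} gives the stable length
\[n+\tfrac12\leq\tfrac\ell2-\rho\leq\left(\tfrac12-d+\eps\right)\ell.\qedhere\]
\end{proof}

\begin{rem}
The results of Sections \ref{sec bundles}--\ref{sec periodic} hold with the same proofs when all relators have length exactly $\ell$. The construction of the present section uses relators of several lengths close to $\ell$, and we state Theorem \ref{exact} only for the model defined in the introduction, which is that of \cite{Tsa24}.
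\end{rem}

\end{document}
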